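\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{Pruning and Matching for the Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the prize-collecting travelling salesman
problem can be approximated within a factor $5/3$ of its linear
programming relaxation. This implies the approximation guarantee and
the integrality gap bound of $1.91457$ due to Goemans
\cite{Goemans09}. The algorithm builds one tree, prunes it and adds a
matching. Its analysis quotes only the $T$-join theorem of Edmonds and
Johnson \cite{EdmondsJ73}.
\end{abstract}

\section{Introduction}

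An instance of the prize-collecting travelling salesman problem
(PC-TSP) consists of a complete graph $(V,E)$ on $n$ vertices, metric
edge costs $c\geq 0$, a depot $r\in V$ and vertex penalties
$\pi\geq 0$. A solution is a cycle $T$ through $r$, possibly $r$ alone
or a doubled edge. It pays for its edges and for the vertices it
misses, so we wish to minimize
$$c(T)+\pi(V\setminus V(T)).$$

Bienstock et al.~\cite{Bienstock93} obtained a factor of $2.5$ by
threshold rounding of an LP relaxation, and Goemans and Williamson
\cite{GoemansW95} a factor of $2$ by the primal-dual method. After
Archer et al.~\cite{Archer11} went below $2$, Goemans \cite{Goemans09}
showed that the best of the primal-dual cycle and all threshold cycles
is within $1/(1-\frac23e^{-1/3})<1.91457$ of the LP value. His proof
takes the analyses of both algorithms as given. The factors $1.774$ of
Blauth and N\"agele \cite{BlauthN23}, $1.599$ of Blauth, Klein and
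N\"agele \cite{BlauthKN23} (or $1.618$ with a lighter analysis) and
$1.55576$ of Li \cite{Li26} all come from decomposing an LP solution
into trees by splitting off, and then averaging over thresholds. Alimi
\cite{Alimi26} has recently reached $3/2$, and slightly less, using two
primal-dual phases and a new integrality theorem for joins.

The aim of this note is a simple proof rather than the best factor. We
show that one pruned tree and one ordinary matching give $5/3$. There
is no LP to solve, no splitting off or tree decomposition, and no
distribution over algorithms to design. Most ingredients are known. The
tree and its guarantee are those of \cite{GoemansW95}, which we derive
by a local-ratio induction in the style of Gutner \cite{Gutner08}. The
pruning is the strong pruning of Johnson, Minkoff and Phillips
\cite{JohnsonMP00}. The vector that bounds the matching is taken from
\cite{BlauthKN23} (with splitting threshold zero), where it also leads
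to $5/3$ when applied to a tree decomposition; see \cite{Li26}. The
closest work is \cite{Alimi26}, which already uses a single primal-dual
tree, with the same scaling of the penalties, and charges part of the
parity correction to the penalties by following the order of the
mergers. What we add is inequality (\ref{eq:key}) below, which obtains
such a charge from the pruning rule alone, for any tree.

\section{Pruning and Matching}

Call a pair $(x,y)\in\R_+^E\times[0,1]^V$ \emph{feasible} if $y_r=1$
and
$$x(\delta(S))\geq 2y_v \qquad\mbox{for all } v\in S\subseteq
V\setminus\{r\},$$
where $\delta(S)$ is the set of edges with exactly one end in $S$.
Write $c(x)=\sum_e c_ex_e$ and $\pi(\one-y)=\sum_v\pi_v(1-y_v)$, and
let $LP$ be the minimum of $c(x)+\pi(\one-y)$ over feasible pairs.
Every cycle through $r$ gives a feasible pair, so $LP$ is a lower bound
on the optimum. The linear program in \cite{Goemans09} has additional
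constraints; since our bounds hold for all feasible pairs, they apply
to it as well.

We use the theorem of Edmonds and Johnson \cite{EdmondsJ73} in its
metric form, as in Wolsey's analysis \cite{Wolsey80} of Christofides'
algorithm:
\begin{quote}
\emph{Let $Q\subseteq V$ have even size, and let $z\in\R_+^E$ satisfy
$z(\delta(S))\geq 1$ whenever $|S\cap Q|$ is odd. Then a cheapest
perfect matching on $Q$, which can be found in polynomial time, costs
at most $c(z)$.}
\end{quote}
By taking complements, it is enough to check the sets $S$ that avoid
$r$.

We first build a tree, using auxiliary penalties $p$ to be chosen
later.

\begin{prop}[Goemans and Williamson]\label{prop:tree}
Given a multigraph with root $r$, edge costs $c\geq0$ (not necessarily
metric) and penalties $p\geq 0$, one can find in polynomial time a tree
$F$ containing $r$ such that, for every feasible $(x,y)$,
\begin{equation}\label{eq:tree}
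c(F)+p(V\setminus V(F))\leq c(x)+p(\one-y).
\end{equation}
\end{prop}

\begin{proof}
Denote the two sides by $\val(F)$ and $\val(x,y)$. We use induction on
$|V|$ plus the number of positive entries of $c$ and $p$. Let
$A=\{v\neq r: p_v>0\}$. If $A$ is empty, take $F=\{r\}$.

If some edge $uv$ has cost $0$, contract it to a vertex $w$ of penalty
$p_u+p_v$, which is the root if $u$ or $v$ was. Setting
$y_w=\max(y_u,y_v)$ keeps $(x,y)$ feasible and does not increase its
value. Take the tree given by induction and, if it contains $w$, expand
$w$ back into the edge $uv$. This does not change the value of the
tree.

Otherwise, let $\eps>0$ be the largest number for which
$$c'_e=c_e-\eps\,|e\cap A| \quad (e\in E), \qquad
p'_v=p_v-2\eps \quad (v\in A)$$
are all nonnegative, and keep $p'=p$ outside $A$. Some positive entry
has become $0$, so induction gives a tree $F$ with
$\val'(F)\leq\val'(x,y)$, where $\val'$ refers to $c',p'$. Repeatedly
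delete from $F$ any leaf outside $A\cup\{r\}$. Such leaves have no
penalty, so $\val'(F)$ does not increase. Now
\begin{equation}\label{eq:deg}
\sum_{v\in A\cap V(F)}(\deg_F(v)-2)\;\leq
\sum_{v\in V(F)\setminus\{r\}}(\deg_F(v)-2)\;=\;-\deg_F(r)\;\leq\;0.
\end{equation}
Using (\ref{eq:deg}) in the first line and $x(\delta(v))\geq 2y_v$ in
the second, we get
\begin{align*}
\val(F)-\val'(F)&=\eps\sum_{v\in A\cap V(F)}\deg_F(v)
 +2\eps\,|A\setminus V(F)|\;\leq\;2\eps|A|,\\
\val(x,y)-\val'(x,y)&=\eps\sum_{v\in A}
 \bigl(x(\delta(v))+2(1-y_v)\bigr)\;\geq\;2\eps|A|.
\end{align*}
Hence $\val(F)\leq\val(x,y)$.

The construction never looks at $(x,y)$. It has $O(|V|+|E|)$ steps,
each of which at most doubles the common denominator of the data, so it
takes polynomial time.
\end{proof}

We return to the metric instance. Let $F$ be a tree containing $r$. For
an edge $e$ of $F$, let $D_e$ be the set of vertices of $F$ that $e$
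separates from $r$, and let the \emph{branch} $F_e$ consist of $e$ and
the edges of $F$ inside $D_e$. Say that $F$ is \emph{pruned} if
$$c(F_e)\leq p(D_e)\qquad\mbox{for all } e\in F.$$
Deleting a branch that violates this condition decreases the left side
of (\ref{eq:tree}). After fewer than $n$ deletions, we therefore have a
pruned tree that satisfies (\ref{eq:tree}). The parities of such a tree
are cheap to correct.

\begin{prop}\label{prop:match}
Let $F$ be a pruned tree and $M$ a cheapest perfect matching on its
vertices of odd degree. Then, for every feasible $(x,y)$,
$$c(M)\leq \tfrac13\,c(x)+\tfrac13\,c(F)+\tfrac23\,p(\one-y).$$
\end{prop}

\begin{proof}
For $e\in F$, let $h_e=\max\{y_v: v\in D_e\}$. Obtain $z$ from $x/3$ by
adding $1-\frac23h_e\geq\frac13$ on each edge $e$ of $F$. Suppose that
$S$ avoids $r$ and contains an odd number of odd-degree vertices of
$F$. Then an odd number of edges of $F$ leave $S$. If there are at
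least three, they already give $z(\delta(S))\geq1$. If there is only
one, say $e$, then $D_e\subseteq S$, so $x(\delta(S))\geq 2h_e$ and
$z(\delta(S))\geq\frac23h_e+1-\frac23h_e=1$. By the theorem of Edmonds
and Johnson,
$$c(M)\leq c(z)=\tfrac13\,c(x)+\tfrac13\,c(F)
+\tfrac23\sum_{e\in F}c_e(1-h_e).$$
It remains to show that
\begin{equation}\label{eq:key}
\sum_{e\in F}c_e(1-h_e)\leq p(\one-y).
\end{equation}
Fix $t\in[0,1]$. If $h_e<t$, then the same holds for every edge of
$F_e$. The edges with $h_e<t$ thus form a union of branches whose sets
$D_e$ are disjoint and contain only vertices with $y_v<t$. Since $F$ is
pruned,
$$c(\{e\in F:h_e<t\})\leq p(\{v\in V:y_v<t\}).$$
Integrating over $t\in[0,1]$ gives (\ref{eq:key}).
\end{proof}

The algorithm is now as follows. Build the tree of Proposition
\ref{prop:tree} for $p=\frac34\pi$, and prune it to get $F$. Add the
matching $M$, and shortcut an Euler tour of $F+M$ to a cycle $T$ on
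$V(F)$.

\begin{thm}\label{thm:main}
The cycle $T$ is found in polynomial time and satisfies, for every
feasible $(x,y)$,
$$c(T)+\pi(V\setminus V(T))\leq
\tfrac53\,c(x)+\tfrac32\,\pi(\one-y).$$
In particular, its value is at most $\frac53LP$, so both the
approximation ratio and the integrality gap are at most
$\frac53<1/(1-\frac23e^{-1/3})$.
\end{thm}

\begin{proof}
We have $c(T)\leq c(F)+c(M)$ and $\pi=\frac43p$. By Proposition
\ref{prop:match} and then (\ref{eq:tree}),
\begin{align*}
c(T)+\pi(V\setminus V(T))
&\leq \tfrac43\bigl(c(F)+p(V\setminus V(F))\bigr)
 +\tfrac13\,c(x)+\tfrac23\,p(\one-y)\\
&\leq \tfrac53\,c(x)+2\,p(\one-y)
 \;=\;\tfrac53\,c(x)+\tfrac32\,\pi(\one-y).\qedhere
\end{align*}
\end{proof}

Theorem 3 of \cite{Goemans09} states the bound $1.91457$ for one
particular list of cycles, and $T$ replaces that whole list. For
readers interested in those cycles themselves, the appendix proves that
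statement too. Nothing above depends on it.

\appendix
\section{The Original List of Cycles}

Let $n\geq2$ and $\rho=2-\frac1{n-1}$. Fix a feasible pair $(x,y)$, for
instance an optimal solution of the linear program in
\cite{Goemans09}. For $0<\gamma\leq1$, let $T_\gamma$ be Christofides'
cycle on $S(\gamma)=\{v:y_v\geq\gamma\}$. Let $T_{pd}$ be the cycle of
\cite{GoemansW95} for the penalties $p=\pi/\rho$. It is obtained by
growing components with budgets $p/2$, removing from the root's tree
deactivated components attached by a single edge for as long as there
are any, and doubling and shortcutting what remains.

\begin{thm}[Goemans]
The least value $H$ among $T_{pd}$ and the cycles $T_\gamma$ satisfies
$$H\leq\frac{c(x)+\pi(\one-y)}{1-\frac23e^{-1/3}}.$$
\end{thm}

\begin{proof}
\emph{The cycle $T_{pd}$.} The descent in the proof of Proposition
\ref{prop:tree} is the growth phase of \cite{GoemansW95}: the vertices
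are the current components, $A$ consists of the active ones, and $\eps$
is the dual increment. Ties only add steps with $\eps=0$, for which the
estimates remain valid. On the way back, the proof removes inactive
components attached by a single edge. It overlooks none: the non-root
leaves kept at a step are active, and so contain an active component of
every earlier step, which means that all edges kept at that step
survive. Thus $T_{pd}$ comes from doubling the tree $F$ of that proof.

As in \cite{ChudakRW04}, we keep track of the factor $\rho$. If
$k=|A\cap V(F)|>0$, then (\ref{eq:deg}) bounds the degree sum over
$A\cap V(F)$ by $2k-1\leq\rho k$. So the same induction proves
(\ref{eq:tree}) with $\frac2\rho c(F)$ in place of $c(F)$. Multiplying
by $\rho$,
\begin{equation}\label{eq:pd}
H\leq 2c(F)+\pi(V\setminus V(F))\leq 2c(x)+\pi(\one-y).
\end{equation}

\emph{The cycles $T_\gamma$.} We prove the bound
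$c(T_\gamma)\leq\frac{3}{2\gamma}c(x)$ of \cite{Bienstock93}. The
matching costs at most $c(x)/(2\gamma)$, by the theorem of Edmonds and
Johnson with $z=x/(2\gamma)$. For the minimum spanning tree on
$S(\gamma)$ we use a standard moat packing. For $t\geq0$, join the
vertices of $S(\gamma)$ at distance at most $2t$, and let
$K_0\ni r,K_1,\dots,K_{k(t)}$ be the components. By Kruskal's rule the
tree has $k(t)$ edges longer than $2t$, so it costs
$2\int_0^\infty k(t)\,dt$. Let $B_i\subseteq V$ consist of the vertices
within distance $t$ of $K_i$. These sets are disjoint, and hence
\begin{equation}\label{eq:balls}
2\gamma\,k(t)\leq\sum_{i\geq1}x(\delta(B_i)).
\end{equation}
Let $d_v$ be the distance from $v$ to $S(\gamma)$. If $u\in B_i$ and
$v\notin B_i$, then
$$d_u\leq t<\tfrac12(d_u+c_{uv}+d_v).$$
Indeed, if the second inequality failed, then $d_v\leq t$ and the
points of $S(\gamma)$ nearest to $u$ and $v$ would both lie in $K_i$,
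putting $v$ in $B_i$. This interval and the one with $u,v$ exchanged
have total length $c_{uv}$. The right side of (\ref{eq:balls})
therefore integrates to at most $c(x)$, and the tree costs at most
$c(x)/\gamma$.

\emph{Averaging, as in \cite{Goemans09}.} Let $a=e^{-1/3}$. Integrating
$H\leq\frac3{2\gamma}c(x)+\pi(V\setminus S(\gamma))$ over
$\gamma\in[a,1]$ gives $(1-a)H\leq\frac12c(x)+\pi(\one-y)$. Adding
twice this to (\ref{eq:pd}) yields
$(3-2a)H\leq3\,(c(x)+\pi(\one-y))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alimi26}
M.~Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.

\bibitem{Archer11}
A.~Archer, M.~Bateni, M.~Hajiaghayi and H.~Karloff. Improved
approximation algorithms for prize-collecting Steiner tree and TSP.
\emph{SIAM J. Comput.}, 40:309--332, 2011.

\bibitem{Bienstock93}
D.~Bienstock, M.~X.~Goemans, D.~Simchi-Levi and D.~Williamson. A note
on the prize collecting traveling salesman problem.
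\emph{Math. Programming}, 59:413--420, 1993.

\bibitem{BlauthKN23}
J.~Blauth, N.~Klein and M.~N\"agele. A better-than-1.6-approximation
for prize-collecting TSP. arXiv:2308.06254, 2023.

\bibitem{BlauthN23}
J.~Blauth and M.~N\"agele. An improved approximation guarantee for
prize-collecting TSP. In \emph{Proc.\ STOC}, 2023. arXiv:2212.03776.

\bibitem{ChudakRW04}
F.~A.~Chudak, T.~Roughgarden and D.~P.~Williamson. Approximate $k$-MSTs
and $k$-Steiner trees via the primal-dual method and Lagrangean
relaxation. \emph{Math. Programming}, 100:411--421, 2004.

\bibitem{EdmondsJ73}
J.~Edmonds and E.~L.~Johnson. Matching, Euler tours and the Chinese
postman. \emph{Math. Programming}, 5:88--124, 1973.

\bibitem{Goemans09}
M.~X.~Goemans. Combining approximation algorithms for the
prize-collecting TSP. arXiv:0910.0553, 2009.

\bibitem{GoemansW95}
M.~X.~Goemans and D.~P.~Williamson. A general approximation technique
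for constrained forest problems. \emph{SIAM J. Comput.}, 24:296--317,
1995.

\bibitem{Gutner08}
S.~Gutner. Elementary approximation algorithms for prize collecting
Steiner tree problems. \emph{Inform. Process. Lett.}, 107:39--44, 2008.

\bibitem{JohnsonMP00}
D.~S.~Johnson, M.~Minkoff and S.~Phillips. The prize collecting Steiner
tree problem: theory and practice. In \emph{Proc.\ SODA}, 760--769,
2000.

\bibitem{Li26}
H.~Li. Approximating prize-collecting TSP below 1.556.
arXiv:2609.24944, 2026.

\bibitem{Wolsey80}
L.~A.~Wolsey. Heuristic analysis, linear programming and branch and
bound. \emph{Math. Programming Study}, 13:121--134, 1980.

\end{thebibliography}

\end{document}
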